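\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\title{YUKAWA UNIFICATION IN SUSY SO(10) FOR $\mu<0$ AND $m_{10}^2<0$:\\
MUON $g-2$ WITH A 125 GEV HIGGS BOSON\\ AND THERMAL DARK MATTER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A new branch of Yukawa-unified solutions is found in the SO(10) model with $\mu<0$, $D$-term splitting and gaugino masses from a {\bf 54} $F$-term. It has a large negative $m_{10}^2$, family-universal soft terms and exact top-bottom-tau unification. The known solutions of this model with a sizable $(g-2)_\mu$ had $m_h<115$ GeV and a gluino below 1.6 TeV. On the new branch $a_\mu^{\rm SUSY}$ reaches $9\times10^{-10}$ for $m_h=124.5\pm1$ GeV and a gluino of 10 TeV, while BR$(b\to s\gamma)$ changes by less than 1\%. If a singlet $F$-term also contributes to the gaugino masses, the bino has the observed thermal abundance and $a_\mu^{\rm SUSY}$ reaches $14\times10^{-10}$. The calculation is semi-analytic and includes a lower bound on the tunnelling action to the charge-breaking vacua.
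\end{abstract}

\section{Introduction}

In the simplest supersymmetric SO(10) theory one coupling, ${\bf 16}\cdot{\bf 16}\cdot{\bf 10}$, gives mass to the top, the bottom and the tau. This fits the data only if superpartner loops lower the bottom mass, which favours $\mu M_3<0$ \cite{thresholds}. A positive contribution to $a_\mu=(g-2)_\mu/2$ then needs electroweak gaugino masses opposite in sign to $M_3$.

Badziak, Olechowski and Pokorski \cite{bop,badziak} obtained these signs from an $F$-term in the {\bf 54}. Allowing also for a singlet $F$-term of relative size $c$ \cite{martin,bop2}, the boundary conditions at the GUT scale are
\begin{gather}
(\bar M_1,\bar M_2,\bar M_3)=\left(c-\tfrac12,\;c-\tfrac32,\;c+1\right)m_{1/2},\label{gauginos}\\
m^2_{H_d,H_u}=m_{10}^2\pm2D,\qquad m^2_{Q,U,E}=m_{16}^2+D,\qquad m^2_{D,L}=m_{16}^2-3D,\label{scalars}
\end{gather}
with a universal trilinear term $A_0$. For $c=0$, refs.~\cite{bop,badziak} found solutions that unify the Yukawa couplings within 10\%, satisfy the $b\to s\gamma$ and relic density constraints, and give $12.7<10^{10}a_\mu^{\rm SUSY}<44.7$. Their gluino mass is 0.5--0.7 or 0.9--1.6 TeV. They have $m_h\lesssim114.5$ GeV \cite{bs}, so they are excluded. A 125 GeV Higgs boson was obtained in this model at the cost of the $(g-2)_\mu$ contribution \cite{bs,heavy}.

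Today $a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}$ with lattice input for the hadronic vacuum polarization, while most $e^+e^-$ data sets imply a larger difference \cite{wp}. It is therefore of interest whether the model can produce a contribution of this size.

Later work combined Yukawa unification with a large $a_\mu^{\rm SUSY}$ by splitting the families at the GUT scale \cite{ajaib}, or by enlarging the Higgs sector and freeing the gaugino masses \cite{nath}. The work closest to ours uses Higgs mediation, due to Yamaguchi and Yin \cite{yy}: negative Higgs soft masses squared make only the third family heavy. Yin and Yokozaki \cite{ham} combined it with anomaly mediation and found a large $a_\mu^{\rm SUSY}$, the right $m_h$ and percent-level Yukawa unification. Their LSP is a wino too light to be thermal dark matter. Cox et al.~\cite{cox} combined it with independent gaugino masses and bino coannihilation.

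We show that this mechanism works within the SO(10) conditions (\ref{gauginos}) and (\ref{scalars}), in the region $m_{10}^2<0$ that refs.~\cite{bop,badziak} did not scan. For $c=0$ it meets all their requirements except the relic density, with present data. For $c\approx0.3$ it meets that one too. We set $A_0=0$, so the number of free parameters does not grow. To our knowledge, exact unification, the observed $m_h$, thermal dark matter and $a_\mu^{\rm SUSY}\sim10^{-9}$ have not been obtained together from family-universal SO(10) soft terms.

As in refs.~\cite{bop,badziak}, the soft terms are real and the MSSM holds up to the GUT scale. No spectrum generator was used, so we give the intermediate values needed to repeat the calculation. We write $\kappa=1/16\pi^2$, $g'^2=\frac35g_1^2$, $\bar g^2=g_2^2+g'^2$, $v=174$ GeV and
\begin{equation}
I(x,y,z)=\frac1{x-y}\left[\frac{x\ln(x/z)}{x-z}-\frac{y\ln(y/z)}{y-z}\right].
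\end{equation}

\section{Conditions for Yukawa unification at $m_{10}^2<0$}

We match the SM to the MSSM at $Q_S=50$ TeV, which will be the sbottom mass. The two-loop SM equations \cite{buttazzo}, started from the couplings at $M_Z$ of ref.~\cite{ahs} ($M_t=172.4\pm0.7$ GeV, $m_h=125.2$ GeV), give the following values, with $V\supset\lambda|H|^4$.
\begin{center}
\begin{tabular}{c|ccccccc}
$Q$&$g_1^2$&$g_2^2$&$g_3^2$&$y_t$&$y_b/y_\tau$&$100\,y_\tau$&$\lambda$\\ \hline
$M_Z$&0.2127&0.4237&1.470&0.967&1.640&0.994&0.1396\\
1 TeV&0.2186&0.4077&1.112&0.850&1.364&1.011&0.0970\\
10 TeV&0.2246&0.3933&0.903&0.771&1.192&1.021&0.0698\\
50 TeV&0.2289&0.3838&0.798&0.728&1.103&1.024&0.0555
\end{tabular}
\end{center}
A superpartner of mass $m$ lowers $g_a^{-2}(Q_S)$ by $2\kappa\,\Delta b_a\ln(Q_S/m)$, where $\Delta b_a$ is its share of the beta function. For the spectra found below, this logarithm is about 1.6 for the gluino, 2.4 for the wino and $-0.8$ for the higgsinos. It is 2.1 for the squarks and 3.9 for the sleptons of the first two families. With the shift to $\overline{\rm DR}$ we get $g_a^{-2}(Q_S)=(4.323,\,2.525,\,1.171)$.

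Let $s=2\kappa\ln(M_{\rm GUT}/Q)$, and let $Y_i=h_i^2$ be the squared MSSM Yukawa couplings, $i=t,b,\tau$. The renormalization group equations (RGEs) are \cite{mv}
\begin{gather}
\frac{dg_a^{-2}}{ds}=b_a,\qquad
\frac{d\ln Y_i}{ds}=\sum_a c_{ia}g_a^2-\sum_j a_{ij}Y_j-\epsilon,\\
(a_{ij})=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
(c_{ia})=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.
\end{gather}
We replace the two-loop terms by their averages over the running. This gives $b_a=(6.676,\,1.135,\,-2.935)$ and $\epsilon\approx0.03$. The electroweak couplings then meet if $s(Q_S)=0.325$. Imposing exact unification, $Y_i(0)=Y_0$, we have
\begin{equation}
Y_i=Y_0E_i\,e^{-\sum_ja_{ij}J_j},\qquad J_i=\int_0^sY_i\,ds,\qquad
\ln E_i=\sum_a\frac{c_{ia}}{b_a}\ln\frac{g_a^2(0)}{g_a^2(s)}-\epsilon s.\label{Y}
\end{equation}

Now define $M^2=-(m_{10}^2+2m_{16}^2)$ and take $M^2\gg m_{1/2}^2,\,|m_{16}^2|,\,|D|$. The three soft masses squared at each Yukawa vertex add up to $-M^2$ at $s=0$, because $D$ cancels. Write this sum as $-M^2\rho_i(s)$. The one-loop RGEs for the scalar masses give
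\begin{equation}
\rho_i=1-\sum_ja_{ij}k_j,\qquad k_i=\int_0^sY_i\rho_i\,ds.\label{rho}
\end{equation}
We solve eqs.~(\ref{Y}) and (\ref{rho}) on three nodes, interpolating the integrands by parabolas. The integrands are smooth and vary by about a factor of two, so the error is a few per mille. The top mass fixes $Y_0=0.256$. The solution, which can be checked by substitution, is
\begin{center}
\begin{tabular}{c|ccc}
&$s=0$&$s=0.1625$&$s=0.325$\\ \hline
$g_a^{-2}$&2.153, 2.156, 2.125&3.238, 2.341, 1.648&4.323, 2.525, 1.171\\
$\ln E_i$&0&0.727, 0.703, 0.322&1.581, 1.539, 0.596\\
$Y_i$&0.256&0.3725, 0.3515, 0.258&0.529, 0.484, 0.236\\
$J_i$&0&0.0505, 0.0489, 0.0421&0.1232, 0.1162, 0.0825\\
$\rho_i$&1&0.704, 0.678, 0.734&0.427, 0.400, 0.526\\
$k_i$&0&0.0427, 0.0405, 0.0362&0.0829, 0.0760, 0.0616
\end{tabular}
\end{center}
The third-family masses and the conditions for electroweak breaking at $Q_S$ follow:
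\begin{align}
(m_Q^2,m_U^2,m_D^2,m_L^2,m_E^2)&=(k_t+k_b,\,2k_t,\,2k_b,\,k_\tau,\,2k_\tau)M^2\nonumber\\
&=(0.159,\,0.166,\,0.152,\,0.062,\,0.123)M^2,\label{third}\\
\mu^2=-m_{H_u}^2&=(1-3k_t)M^2=0.751M^2,\\
m_A^2=m_{H_d}^2-m_{H_u}^2&=(k_\tau+3k_b-3k_t)M^2=0.041M^2.\label{mA}
\end{align}
All are positive. For $M^2>0$ the tau coupling raises $m_{H_d}^2$, so electroweak breaking does not rely on $D$. Setting $m_Qm_D=Q_S^2$ gives $M=127$ TeV and $\mu=-110$ TeV. The smaller soft terms and higher loops change eqs.~(\ref{third})--(\ref{mA}) by a few per cent.

It remains to reproduce the bottom and tau masses through $y_f=h_f\cos\beta\,(1+\Delta_f)$. Since $h_b/h_\tau=1.432$ and $h_\tau=0.486$, the two conditions are
\begin{equation}
\frac{1+\Delta_b}{1+\Delta_\tau}=\frac{1.103}{1.432}=0.770,\qquad \tan\beta=47.4\,(1+\Delta_\tau).\label{need}
\end{equation}
The leading corrections are \cite{thresholds}
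\begin{align}
\Delta_b&=\kappa\mu\tan\beta\left[\tfrac83g_3^2M_3I(m_Q^2,m_D^2,M_3^2)+h_t^2A_tI(m_Q^2,m_U^2,\mu^2)-\tfrac32g_2^2M_2I(m_Q^2,\mu^2,M_2^2)\right],\nonumber\\
\Delta_\tau&=\kappa\mu\tan\beta\left[g'^2M_1I(m_L^2,m_E^2,M_1^2)-\tfrac32g_2^2M_2I(m_L^2,\mu^2,M_2^2)\right],
\end{align}
with $M_a/\bar M_a=g_a^2(Q_S)/g_a^2(M_{\rm GUT})=(0.498,\,0.854,\,1.815)$. We consider two points, A with $c=0$ and B with $c=2/7$. For $\bar M_3=4.8$ TeV they give, term by term and with masses in TeV,
\begin{center}
\begin{tabular}{c|ccccc}
&$M_1,\,M_2,\,M_3$&$A_t$&$\tan\beta$&$\Delta_b$&$\Delta_\tau$\\ \hline
A&$-1.20,\,-6.15,\,8.7$&$-3.2$&46.4&$-0.235+0.006-0.019$&$0.004-0.025$\\
B&$-0.40,\,-3.87,\,8.7$&$-3.9$&46.7&$-0.236+0.007-0.012$&$0.001-0.016$
\end{tabular}
\end{center}
Here $A_t$ comes from the one-loop RGE with $A_0=0$. Both points satisfy eq.~(\ref{need}) up to rounding. The gluino pole mass is about 10 TeV, so $|\mu|\approx11\,m_{\tilde g}$. The bound $|\mu|\lesssim0.4\,m_{\tilde g}$ of refs.~\cite{bop,badziak} does not apply, because the sbottoms are heavy even though $|m_{16}^2|$ is small.

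The existence of a solution does not depend on the last digits. Input errors and the omitted thresholds without $\tan\beta$ enhancement move the number 0.770 by about 0.015. We also allow 10\% for two-loop corrections to $\Delta_b$. The gluino term falls monotonically from 0 to about $-0.7$ as $M_3$ grows from 0 to $m_Q$. These errors therefore only shift the required $M_3/M$, by up to about 15\%.

\section{Higgs boson mass}

Unification fixes the ratio $M_3/M$, and the Higgs mass fixes the scale. The relevant mixing parameters are
\begin{equation}
x_b=\frac{h_b^2\mu^2}{m_Qm_D}=2.34,\qquad x_\tau=\frac{h_\tau^2\mu^2}{m_Lm_E}=2.04.
\end{equation}
For large $\tan\beta$, $|M_{1,2}|\ll|\mu|$ and similar left and right sfermion masses, the one-loop matching condition \cite{higgs} becomes $\lambda(Q_S)=\bar g^2\cos^22\beta/8+\kappa\Sigma/2$, with
\begin{align}
\Sigma={}&\sum_{f=b,\tau}\frac{N_f}{6}x_f(\bar g^2-x_f)+\frac12\sum_{\rm scalars}w\ln\frac{m^2}{Q_S^2}-\frac14\sum_{\tilde W,\tilde H}w\ln\frac{m^2}{Q_S^2}\nonumber\\
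&+\left[\frac{\bar g^2}{4}(3g_2^2+g'^2)\Big(\ell-\frac12\Big)-\Big(2g_2^4+\frac{\bar g^4}{2}\Big)\ell\right]-\Big(\frac{\bar g^4}{4}+\frac{g_2^4}{3}\Big)+3y_t^4\ln\frac{m_Q^2m_U^2}{Q_S^4}.
\end{align}
Here $N_b=3$, $N_\tau=1$, $\ell=\ln(\mu^2/Q_S^2)$, and $w=\Delta b_2g_2^4+\frac35\Delta b_1g_1^4$ for each non-SM multiplet. We dropped stop terms of order 0.01.

For point B, with the spectrum of section~\ref{sec:sol}, the six terms are
\begin{equation}
\Sigma=-2.64-0.63+0.21-0.50-0.12+0.07=-3.6.
\end{equation}
Point A gives the same total. Hence $\lambda(Q_S)=0.0536$, whereas $m_h=125.2$ GeV corresponds to 0.0555.

In the SM a shift of $\lambda(Q_S)$ is multiplied by 0.75 on the way down to $M_t$, where $\lambda=0.126$. So $dm_h/d\lambda(Q_S)=370$ GeV. Also $d\lambda/d\ln Q=-0.008$ at $Q_S$. If all superpartner masses are rescaled by $\xi$, then
\begin{equation}
m_h\approx(124.5+3.0\ln\xi\pm1)\ {\rm GeV}.\label{mh}
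\end{equation}
The top mass contributes about 0.8 GeV to the error, and the rest is our allowance for higher orders. Thus $\xi=1$ agrees with the measured value, and $\xi\approx1.3$ reproduces it for central inputs. A tolerance of $\pm2$ GeV puts the gluino between about 6 and 25 TeV.

\section{Large $(g-2)_\mu$ with a small effect on BR$(b\to s\gamma)$}

The parameters $m_{16}^2$ and $D$ are still free. They set the first-family masses, for which the two-loop terms proportional to $M^2$ must be kept. In the notation of ref.~\cite{mv}, a scalar with Casimirs $C_a$ and hypercharge $q$ obeys
\begin{equation}
\frac{dm^2}{ds}=\sum_a4C_ag_a^2M_a^2-\frac35qg_1^2\mathcal S-\frac\kappa2\Big[\sum_a4C_ag_a^2\sigma_a+\frac{12}5qg_1^2\mathcal S'\Big].
\end{equation}
On our solution $\mathcal S=-4Dg_1^2(s)/g_1^2(0)$, and $\mathcal S'/M^2=-0.26,\,-0.15,\,-0.03$ on the three nodes. Also
\begin{equation}
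\frac{\sigma_a}{g_a^2M^2}=\Big(\tfrac15(26k_t+14k_b+18k_\tau-6),\ \ 6k_t+6k_b+2k_\tau-2,\ \ 4k_t+4k_b\Big).
\end{equation}
Integration gives
\begin{align}
m^2(Q_S)={}&m^2(M_{\rm GUT})+\left[2.09\bar M_3^2-8.7\cdot10^{-4}M^2\right]_{\rm triplets}+\left[0.358\bar M_2^2+8.3\cdot10^{-4}M^2\right]_{\rm doublets}\nonumber\\
&+q^2\left[0.135\bar M_1^2+2.3\cdot10^{-4}M^2\right]+q\left[0.18D+1.3\cdot10^{-4}M^2\right].\label{first}
\end{align}
Gluino and wino loops add about $4C_a\kappa g_a^2M_a^2[1+\ln(Q_S^2/M_a^2)]$ to the physical masses squared.

The two selectron masses depend on the independent combinations $m_{16}^2-3.09D$ and $m_{16}^2+1.18D$. We can therefore take $m_{\tilde e_L}$ and $m_{\tilde e_R}$ as inputs. Corrections to eq.~(\ref{first}) for the selectrons are absorbed into $m_{16}^2$ and $D$.

The smuons are heavier than the selectrons, because the muon Yukawa coupling also feels $M^2$. Since $Y_\mu\propto E_\tau e^{-3J_b-J_\tau}$, the analogue of $k_\tau$ is
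\begin{equation}
k_\mu=\int Y_\mu(1-3k_b-k_\tau)\,ds=0.261\,h_\mu^2(Q_S).
\end{equation}
With $X=h_\mu|\mu|$ this means $k_\mu M^2=0.348X^2$. The smuon-Higgs and muon-higgsino loops add $-\kappa X^2(B_0+2\ell-2)\approx-0.06X^2$ for $\tilde\mu_L$, and twice that for $\tilde\mu_R$. Here $B_0\approx8$--9 is the smuon-Higgs two-point function at the scale $Q_S$. Therefore
\begin{equation}
m^2_{\tilde\mu_L}=m^2_{\tilde e_L}+0.29X^2,\qquad m^2_{\tilde\mu_R}=m^2_{\tilde e_R}+0.58X^2.\label{smuon}
\end{equation}
The muon mass, with $y_\mu=6.03\times10^{-4}$, determines $X$:
\begin{equation}
X=\frac{y_\mu|\mu|\tan\beta}{1+\Delta_\mu},\qquad
\Delta_\mu=\kappa g'^2\mu M_1\tan\beta\;I(m^2_{\tilde\mu_L},m^2_{\tilde\mu_R},M_1^2).\label{X}
\end{equation}

The higgsinos are too heavy to matter for $a_\mu$, and the bino-smuon loop dominates \cite{gm2,ham}:
\begin{gather}
a_\mu^{\rm SUSY}=\frac{1-\delta_{\rm QED}}{1+\Delta_\mu}\;\kappa g'^2\,\frac{m_\mu^2\,\mu M_1\tan\beta}{m^2_{\tilde\mu_L}m^2_{\tilde\mu_R}}\;
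f_N\!\left(\frac{m^2_{\tilde\mu_L}}{M_1^2},\frac{m^2_{\tilde\mu_R}}{M_1^2}\right),\label{amu}\\
f_N(x,y)=xy\left[\frac{xy+x+y-3}{(x-1)^2(y-1)^2}+\frac{2x\ln x}{(x-y)(x-1)^3}-\frac{2y\ln y}{(x-y)(y-1)^3}\right].
\end{gather}
We use $\kappa g'^2=8.3\times10^{-4}$ and $\delta_{\rm QED}=(4\alpha/\pi)\ln(m_{\tilde\mu}/m_\mu)\approx0.09$. The result is positive for $c<1/2$, because then $\mu M_1>0$.

In refs.~\cite{bop,badziak} the same light charginos entered $a_\mu$ and $b\to s\gamma$. Here every $\tan\beta$-enhanced contribution to $b\to s\gamma$ contains $\tilde b_R$, a higgsino or a heavy Higgs boson, and all of these weigh 25 TeV or more. Estimates are then sufficient.

The largest term is the gluino loop with $\tilde b_R$ and a left-handed squark $\tilde q_L$ of the light families. Flavour violation comes only from the Yukawa matrices, so the mixing angle is $\theta\sim|V_{ts}|$. The diagram is that of eq.~(\ref{amu}), with $g'^2\to\frac83g_3^2$ and charge $\frac13$. For $m_{\tilde q_L}\approx8$ TeV it gives
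\begin{equation}
|\delta C_7|\approx\frac{2g_3^2}{9}\,\frac{\theta}{|V_{ts}|}\,\frac{v^2M_3|\mu|\tan\beta}{(1+\Delta_b)\,m_{\tilde q_L}^2m_D^2}\;f_N\!\left(\frac{m_{\tilde q_L}^2}{M_3^2},\frac{m_D^2}{M_3^2}\right)\approx7\times10^{-4}.
\end{equation}
Gluon emission from the gluino makes $|\delta C_8|$ about seven times larger. The chargino term is of order $\tan\beta\,M_W^2|M_2/\mu|/m_{\tilde q_L}^2\approx3\times10^{-4}$, and the charged Higgs term is about $10^{-4}$. With $10^4\,\delta{\rm BR}=-8.22\,\delta C_7-1.99\,\delta C_8$ \cite{misiak}, the branching ratio changes by less than 1\%. The experimental and SM errors are each 5\% or more.

Heavy Higgs exchange changes the $B_s\to\mu^+\mu^-$ amplitude by a fraction of order
\begin{equation}
\frac{\theta}{|V_{ts}|}\,\frac{\pi m_{B_s}^2\tan^2\beta}{\alpha|C_{10}|\,m_A^2(1+\Delta_b)(1+\Delta_\mu)}\lesssim0.01,
\end{equation}
where $|C_{10}|=4.2$. This is also well inside the errors.

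\section{Lifetime of the electroweak vacuum}

The trilinear couplings $X_f=h_f|\mu|$ produce deeper minima that break charge or colour. We use the standard test \cite{vacuum}: in each subspace of one Higgs field and two sfermions, the tree-level bounce action must satisfy $S\gtrsim400$. The subspaces at risk are $(H_u,\tilde f_L,\tilde f_R)$ for $f=b,\tau,\mu$, and $(H_d,\tilde t_L,\tilde t_R)$. We bound $S$ from below analytically. Other analytic lower bounds are given in ref.~\cite{bounce}.

Let $H,f_1,f_2$ be the moduli of the three fields, and put $P=f_1f_2$. For the third family we neglect $v$ and the $A$-terms, and drop the positive mass term of $H_d$. Then
\begin{gather}
V\ge m_1^2f_1^2+m_2^2f_2^2-2X_fHP+h_f^2P^2+V_D,\\
V_D=\frac{g_2^2}8(W+\delta)^2+\frac{g'^2}8(W-\eta\delta)^2+\frac23g_3^2\delta^2,
\end{gather}
where $W=H^2+\frac12(f_1^2+f_2^2)$ and $\delta=\frac12(f_1^2-f_2^2)$. We have $\eta=\frac13,\frac53,3$ for sbottoms, stops and sleptons, and the $g_3$ term is absent for sleptons. Minimizing over $\delta$ gives $V_D\ge d\,W^2\ge d\,(H^2+P)^2$, with $d=0.064$, 0.066 and 0.067 respectively. By the inequality of means, the quartic terms are at least $2\gamma H^2P$, where
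\begin{equation}
\gamma=d+\sqrt{(d+\lambda')(d+h_f^2)}
\end{equation}
and $\lambda'=0$. For these three subspaces we set $\phi=H$ and $m^2=m_1m_2$.

For smuons we keep $v$. In $W$ we replace $H^2$ by $H^2-v^2$, and we add the term $\lambda'(H^2-v^2)^2$, with $\lambda'=\lambda-\bar g^2/8=0.024$ at the smuon mass. We set $\phi=\max(H-v,0)$ and $m^2=m_1m_2-Xv$. Where $H>v$ we have $H^2-v^2\ge\phi^2$, and elsewhere the quartic terms are non-negative.

Put $n=\|f_1\|_2\|f_2\|_2\ge\int P$ and $C=\int\phi P$, with integrals over $\mathbb R^4$. The Cauchy-Schwarz inequality gives $C^2\le n\int\phi^2P$. So in all four cases
\begin{equation}
\int V\ge2m^2n-2X_fC+2\gamma\frac{C^2}n\ge-(x-4\gamma)\frac{C^2}{2n},\qquad x=\frac{X_f^2}{m^2}.\label{V}
\end{equation}
To bound $C$ we use
\begin{equation}
\|\phi\|_4^2\le\frac{\sqrt6}{8\pi}\|\nabla\phi\|_2^2,\qquad
\|f\|_{8/3}^4\le\frac{1728}{3125}\,\frac{\|f\|_2^2\,\|\nabla f\|_2^2}{\sqrt6\,\pi}.\label{ineq}
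\end{equation}
The first is the sharp Sobolev inequality \cite{talenti}. The second follows, by an argument of Nasibov, from the sharp Hausdorff-Young inequality $\|f\|_{8/3}^4\le(8/5)^5(3/8)^3\|\hat f\|_{8/5}^4$ \cite{beckner}. Indeed $\int(a+4\pi^2k^2)^{-4}d^4k=1/(96\pi^2a^2)$, so H\"older's inequality gives
\[
\|\hat f\|_{8/5}^4\le\frac{(a\|f\|_2^2+\|\nabla f\|_2^2)^2}{\sqrt{96}\,\pi a},
\]
and one chooses $a=\|\nabla f\|_2^2/\|f\|_2^2$.

Let $K$ be the kinetic part of the action. It is at least $\|\nabla\phi\|_2^2+\|\nabla f_1\|_2^2+\|\nabla f_2\|_2^2$, so $\|\nabla\phi\|_2^2\|\nabla f_1\|_2\|\nabla f_2\|_2\le K^2/8$. Together with $C\le\|\phi\|_4\|f_1\|_{8/3}\|f_2\|_{8/3}$ and eq.~(\ref{ineq}), this gives $C^2/n\le27K^2/(3125\pi^2)$.

A bounce is stationary under dilatations, so $K=-2\int V$ and $S=K/2$. Inserting this into eq.~(\ref{V}), we find that every bounce in the subspace satisfies
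\begin{equation}
S\ge\frac{3125\,\pi^2}{54\,(x-4\gamma)}\approx\frac{571}{x-4\gamma}.\label{S}
\end{equation}
The values are given below. The smuon entry has the largest $x$ among the solutions of the next section.
\begin{center}
\begin{tabular}{c|cccc}
&sbottom&stop&stau&smuon\\ \hline
$x$&2.34&2.45&2.04&1.95\\
$4\gamma$&1.00&1.06&0.84&0.58\\
$S\ge$&426&410&475&416
\end{tabular}
\end{center}
All four pass the test. The margins are small, but these are lower bounds, and the stop entry ignores the $H_d$ mass. We have not computed loop corrections to $S$ or bounces involving more fields. The negative soft masses at high scales also allow minima at very large field values, and tunnelling to such minima is known to be slow \cite{tachyon}.

\section{Yukawa-unified solutions with the observed Higgs mass and relic density}
\label{sec:sol}

We now choose the selectron masses and solve eqs.~(\ref{smuon})--(\ref{amu}). Masses are in TeV.
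\begin{center}
\begin{tabular}{c|cccc|ccccc|c}
&$\xi$&$|M_1|$&$m_{\tilde e_L}$&$m_{\tilde e_R}$&$X$&$m_{\tilde\mu_L}$&$m_{\tilde\mu_R}$&$\Delta_\mu$&$f_N$&$10^{10}a_\mu^{\rm SUSY}$\\ \hline
A&1&1.20&1.30&1.30&1.41&1.51&1.69&1.19&0.25&9.2\\
B&1&0.40&0.41&1.35&1.90&1.10&1.98&0.63&0.62&13.8\\
B&1&0.40&0.41&2.0&2.17&1.24&2.59&0.43&0.67&7.9\\
B&1&0.40&0.41&3.0&2.43&1.37&3.52&0.28&0.72&4.2\\
B$'$&1.3&0.40&0.41&2.0&2.89&1.61&2.97&0.40&0.74&5.2
\end{tabular}
\end{center}
Raising $m_{\tilde e_R}$ lowers $a_\mu^{\rm SUSY}$ continuously and has little effect on the heavy spectrum. The second row lies both in the present $2\sigma$ range and in the range demanded in refs.~\cite{bop,badziak}. The fourth row matches the present central value.

Point B$'$ is B rescaled to the central Higgs mass, with $c\approx1/3$ so that $M_1$ is unchanged. It has nearly the same smuon $x$ as the second row. The comparison shows that the attainable $a_\mu^{\rm SUSY}$ falls quickly with $\xi$. We estimate the error of $a_\mu^{\rm SUSY}$ at 20\%. By the same comparison, this is equivalent to 5\% in $\xi$, or 0.15 GeV in $m_h$.

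For the first two rows, the inputs and the squark masses from eq.~(\ref{first}) are as follows, in TeV or TeV$^2$.
\begin{center}
\begin{tabular}{c|cccccc|ccc}
&$c$&$m_{1/2}$&$m_{10}^2$&$m_{16}^2$&$D$&$\tan\beta$&$m_{\tilde q_L}$&$m_{\tilde u_R}$&$m_{\tilde d_R}$\\ \hline
A&0&4.8&$-127^2$&$-12.4$&6.3&46.4&8.5&6.1&3.8\\
B&2/7&3.7&$-127^2$&$-8.8$&4.0&46.7&7.8&6.2&4.9
\end{tabular}
\end{center}
At both points the stops and sbottoms weigh 50--52 TeV, the staus 32 and 45 TeV, and the heavy Higgs bosons 26 TeV. The most sensitive mass is $m_{\tilde d_R}$. Lowering $M_3/M$ by 15\% would reduce it to about 1.9 TeV at A and 3.2 TeV at B, so it does not become tachyonic. The coloured states in the table are far above the LHC limits. All sleptons except the $\tilde e_L$ doublet of B exceed the limit of 0.7 TeV \cite{atlas}.

The LSP is a pure bino. At A it is too heavy for slepton coannihilation, and its thermal abundance is too large. So for $c=0$ we do not recover the relic density of refs.~\cite{bop,badziak}, and late dilution or an unstable LSP is needed.

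At B the only superpartners below 1 TeV are the bino, $\tilde e_L$ and $\tilde\nu_e$. Hamaguchi, Niki and To \cite{hnt} studied this system with all other superpartners at 5 TeV. At large $\tan\beta$ they find that a suitable mass splitting gives $\Omega h^2=0.120$ with a bino LSP for masses up to about 420 GeV. The LHC soft-lepton searches remove only the lower part of that range. Our other sleptons are at least 2.7 times heavier than the bino and do not coannihilate. Since $m_{\tilde e_L}$ is a free input, point B has the observed abundance for $m_{\tilde e_L}\approx0.41$ TeV. The tree-level bino-Higgs coupling, $g'M_Z\sin\theta_W|M_1+\mu\sin2\beta|/\mu^2\approx7\times10^{-6}$, is far too small for direct detection.

These solutions are fine-tuned, with $\mu^2/M_Z^2\sim10^6$, and coannihilation needs a further tuning of $m_{16}^2$. The Yukawa couplings of the light families are treated as free parameters. Right-handed neutrinos and proton decay, which depend on the GUT completion, are not considered.

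To summarize, the SO(10) model with $\mu<0$ has exactly Yukawa-unified solutions at $m_{10}^2\approx-(26\bar M_3)^2$. Within the stated approximations they combine the observed Higgs mass, SM-like $B$ decays and a long-lived vacuum with $a_\mu^{\rm SUSY}$ of order $10^{-9}$. A singlet admixture $c\approx0.3$ in the gaugino masses gives thermal dark matter as well. The gluino mass moves from below 1.6 TeV to about 10 TeV. The accessible signal is a selectron almost degenerate with the bino, at or below about 430 GeV, with much heavier smuons.

\end{document}
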